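\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Top}{\mathrm{top}}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A short proof of the weighted Alpert basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rahm, Sawyer and Wick
on Alpert wavelets in $L^{2}(\R^{n};\mu)$, for an arbitrary locally finite
positive Borel measure $\mu$. Completeness is read off from a chain of
subspaces, with no appeal to Haar bases. Almost everywhere convergence is
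obtained by comparing the minima of a penalized least squares problem at
consecutive scales and taking one finite difference. The argument also
determines the coarsest space in the expansion, which examples show can be
larger than the one in earlier statements of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Haar functions adapted to a measure have long been a basic tool for singular
integrals, see for instance \cite{CoJoSe}. They owe this role to three
properties:
\begin{enumerate}
\item they give orthogonal expansions that converge in norm and almost
everywhere;
\item sums along a chain of dyadic cubes telescope;
\item each Haar function has mean zero.
\end{enumerate}
For Lebesgue measure, Alpert \cite{Alp} used piecewise polynomials to
strengthen the third property to any fixed number of vanishing moments. Rahm,
Sawyer and Wick \cite{RaSaWi} carried the construction over to all locally
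finite measures. Our aim is to give a simple and complete proof of their
theorem. We first fix notation.

Let $\mu$ be a locally finite positive Borel measure on $\R^{n}$, and write
$\Vert\cdot\Vert$ for the norm of $L^{2}(\mu)$. Let
$\D=\bigcup_{m\in\mathbb{Z}}\D_{m}$ be a dyadic grid, where $\D_{m}$
partitions $\R^{n}$ into half open cubes of side $2^{-m}$, and let
$\mathfrak{C}(Q)$ be the set of children of $Q$. Given $k\in\mathbb{N}$, let
$\mathcal{P}$ be the space of polynomials of degree at most $k-1$, and put
$N\equiv\dim\mathcal{P}$. For $Q\in\D$ define subspaces of $L^{2}(\mu)$ by
\[
V_{Q}\equiv\{\one_{Q}p:p\in\mathcal{P}\},\qquad
L_{Q;k}^{2}(\mu)\equiv\Big\{f\in\bigoplus_{Q'\in\mathfrak{C}(Q)}V_{Q'}:
\int fx^{\alpha}\,d\mu=0\text{ for }|\alpha|\leq k-1\Big\}.
\]
The union of all the dyadic ancestors of a cube is called a \emph{top}
\cite{AlSaUr}. Two tops that meet contain a common cube and so coincide. Thus
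the tops partition $\R^{n}$; for the standard grid they are the $2^{n}$
orthants. Set
\[
V_{\Top}\equiv\{f\in L^{2}(\mu):\text{on each top, $f$ agrees $\mu$-a.e.\ with
some member of $\mathcal{P}$}\}.
\]
We write $\E_{Q}$, $\bigtriangleup_{Q}$ and $\bigtriangleup_{\Top}$ for the
orthogonal projections onto $V_{Q}$, $L_{Q;k}^{2}(\mu)$ and $V_{\Top}$,
suppressing $\mu$ and $k$.

\begin{theorem}[Weighted Alpert Bases]\label{main}
The following hold for all $\mu$, $k$ and $\D$ as above.
\begin{enumerate}
\item The projections
$\{\bigtriangleup_{\Top}\}\cup\{\bigtriangleup_{Q}\}_{Q\in\D}$ are mutually
orthogonal and complete, and every $f\in L^{2}(\mu)$ has the expansion
\begin{equation}\label{expansion}
f=\bigtriangleup_{\Top}f+\sum_{Q\in\D}\bigtriangleup_{Q}f,
\end{equation}
which converges in $L^{2}(\mu)$ and $\mu$-almost everywhere.
\item For $P,Q\in\D$ with $Q\subsetneqq P$,
\[
\one_{Q}\sum_{I\in\D:\ Q\subsetneqq I\subset P}\bigtriangleup_{I}
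=\E_{Q}-\one_{Q}\E_{P}.
\]
\item For $Q\in\D$, $f\in L^{2}(\mu)$ and $|\alpha|\leq k-1$,
\[
\int_{\R^{n}}\bigtriangleup_{Q}f(x)\,x^{\alpha}\,d\mu(x)=0.
\]
\end{enumerate}
\end{theorem}

As usual, the pointwise sum in \eqref{expansion} is taken by generations: one
sums over $Q\in\D_{m}$ with $a\leq m<b$, and lets $a\to-\infty$ and
$b\to\infty$ independently.

\begin{remark}\label{statement}
In \cite[Theorem 1]{RaSaWi}, the place of $V_{\Top}$ is taken by the span of
those monomials in $\mathcal{P}$ that lie in $L^{2}(\mu)$. Alexis, Sawyer and
Uriarte-Tuero \cite{AlSaUr} observed that the tops are needed, and used such a
span on each top. Both choices give subspaces of $V_{\Top}$. By Theorem
\ref{main}, each of these earlier statements is therefore true exactly when its
subspace is all of $V_{\Top}$, and in that case it is our statement. Section
\ref{examples} shows that both can fail. We also follow \cite{AlSaUr} in
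correcting misprints in the telescoping identity, and in using all monomials to
define $L_{Q;k}^{2}(\mu)$, as in \cite[(3.1)]{RaSaWi}.
\end{remark}

The proof in \cite{RaSaWi}, like its extension by Gates and Rodney
\cite{GaRo}, derives completeness from that of the weighted Haar system through
a limit over large cubes. Neither gives an argument for almost everywhere
convergence when $k\geq2$. This convergence is the delicate point, because for
general $\mu$ the function $\E_{Q}f$ is not dominated by the average of $|f|$
over $Q$. The shortest complete route to it that we can extract from the
literature goes through the matrix weighted Carleson embedding theorem of Culiuc
and Treil \cite{CuTr} and the resulting Doob inequality, as presented by
Petermichl, Pott and Reguera \cite{PePoRe}. That route requires the
regularization of a degenerate matrix weight, a convexity lemma for a matrix
Bellman function, and a polynomial estimate proved by inner--outer
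factorization.

Our proof needs neither these tools, nor Haar bases, nor a differentiation
theorem. We keep two ideas from \cite{CuTr}: an auxiliary parameter, which is
credited there to Nazarov and goes back to \cite{NaPiTrVo}, and the use of
Cramer's rule to study the dependence on it. The simplification is to bring the
parameter in through a least squares problem. The convexity lemma is then
replaced by the remark that a minimizer at one scale is a competitor at the
next, and the complex analysis by a finite difference.

The second main result of \cite{RaSaWi} concerns dimension $n=1$, and it too
has a proof of a few lines. For an interval $J$, let
$\boldsymbol{M}_{J}\equiv\big[\int_{J}x^{i+j}d\mu\big]_{0\leq i,j\leq k-1}$.

\begin{theorem}\label{dim one}
Suppose $n=1$.
\begin{enumerate}
\item If $\boldsymbol{L}$ and $\boldsymbol{R}$ are the moment matrices of the
two children of $Q\in\D$, then
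\[
\dim L_{Q;k}^{2}(\mu)=\dim(\Range\boldsymbol{L}\cap\Range\boldsymbol{R}).
\]
Consequently, all these dimensions equal $k$ if and only if
$\boldsymbol{M}_{J}$ is positive definite for every $J\in\D$.
\item In that case each $L_{Q;k}^{2}(\mu)$ has an orthonormal basis
$a^{1},\dots,a^{k}$ such that $\int a^{\ell}(x)x^{i}d\mu(x)=0$ for
$0\leq i\leq k+\ell-2$.
\end{enumerate}
\end{theorem}

Section 2 proves the maximal inequality, Section 3 proves the two theorems, and
Section 4 contains the examples.

\section{Weighted Alpert projections}

As in \cite{Alp}, we organize the cubes by generation. Let
\[
V_{m}\equiv\bigoplus_{Q\in\D_{m}}V_{Q}
=\{f\in L^{2}(\mu):\one_{Q}f\in V_{Q}\text{ for all }Q\in\D_{m}\},
\]
and let $E_{m}$ be the orthogonal projection onto this closed subspace. Then
$V_{m}\subset V_{m+1}$, and $\one_{Q}E_{m}=\E_{Q}$ for $Q\in\D_{m}$. The only
other fact used in the next lemma is that $\dim V_{Q}\leq N$.

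\begin{lemma}[Maximal Lemma]\label{max}
For $f\in L^{2}(\mu)$, the function
$E^{\ast}f\equiv\sup_{m\in\mathbb{Z}}|E_{m}f|$ satisfies
\[
\Vert E^{\ast}f\Vert\leq(N+1)^{N}(2^{N}-1)\Vert f\Vert.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may restrict $m$ to a finite range $a\leq m\leq b$.
Partition $\R^{n}$ into Borel sets $A_{a},\dots,A_{b}$ so that the maximum of
$|E_{m}f|$ over this range equals $\sum_{m=a}^{b}\one_{A_{m}}|E_{m}f|$. Put
$F_{m}\equiv A_{m}\cup\dots\cup A_{b}$ and $F_{b+1}\equiv\emptyset$.

For $s\geq0$, consider the problem of minimizing
\[
J_{m}^{s}(u)\equiv\Vert f-u\Vert^{2}+s\Vert\one_{F_{m}}u\Vert^{2}
\qquad\text{over }u\in V_{m}.
\]
The operator $B_{m}u\equiv E_{m}(\one_{F_{m}}u)$ on $V_{m}$ is self-adjoint
with $0\leq B_{m}\leq I$, and the minimizer is
\[
u_{m}^{s}\equiv(I+sB_{m})^{-1}E_{m}f.
\]
Indeed, for $w\in V_{m}$ the cross terms in $J_{m}^{s}(u_{m}^{s}+w)$ add up to
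$2\operatorname{Re}\langle(I+sB_{m})u_{m}^{s}-E_{m}f,w\rangle=0$. Since
$u_{m}^{s}$ also belongs to $V_{m+1}$, we have
\[
J_{m+1}^{s}(u_{m+1}^{s})\leq J_{m+1}^{s}(u_{m}^{s})
=J_{m}^{s}(u_{m}^{s})-s\Vert\one_{A_{m}}u_{m}^{s}\Vert^{2}.
\]
Summing over $m$ gives
\begin{equation}\label{penalized}
s\sum_{m=a}^{b}\Vert\one_{A_{m}}u_{m}^{s}\Vert^{2}
\leq J_{a}^{s}(u_{a}^{s})\leq J_{a}^{s}(0)=\Vert f\Vert^{2}.
\end{equation}

It remains to recover $E_{m}f=u_{m}^{0}$ from $u_{m}^{1},\dots,u_{m}^{N}$. The
operator $B_{m}$ preserves each summand $V_{Q}$ of $V_{m}$. Fix $Q\in\D_{m}$
with $\mu(Q)>0$, and let $B$ be the restriction of $B_{m}$ to $V_{Q}$. By
Cramer's rule,
\[
q(s)\equiv\det(I+sB)\,\one_{Q}u_{m}^{s}=\det(I+sB)\,(I+sB)^{-1}\E_{Q}f
\]
is a $V_{Q}$-valued polynomial in $s$ of degree less than $\dim V_{Q}\leq N$.
Its $N$-th difference $\sum_{s=0}^{N}(-1)^{s}\binom{N}{s}q(s)$ is therefore
zero. Now $q(0)=\one_{Q}E_{m}f$, and $1\leq\det(I+sB)\leq(N+1)^{N}$ for
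$0\leq s\leq N$ because $0\leq B\leq I$. Hence
\[
|E_{m}f|\leq(N+1)^{N}\sum_{s=1}^{N}\binom{N}{s}|u_{m}^{s}|
\qquad\mu\text{-a.e.}
\]
Multiply by $\one_{A_{m}}$ and sum over $m$. Since the $A_{m}$ are disjoint,
\eqref{penalized} gives
$\Vert\sum_{m}\one_{A_{m}}|u_{m}^{s}|\Vert\leq\Vert f\Vert$ for $s\geq1$, and
the triangle inequality finishes the proof.
\end{proof}

\begin{remark}
In the Haar case $N=1$, the lemma is Doob's inequality with constant $2$. For
general $N$ it is the proof, and not the inequality, that we claim as new. Let
$\mathbf{W}\equiv vv^{\operatorname{tr}}\mu$, where $v$ is the column of
monomials in $\mathcal{P}$. Applying \cite[Theorem 1.1]{CuTr} to $\mathbf{W}$,
with the linearization of \cite[Section 3]{PePoRe}, gives the lemma with the
constant $2eN$. This is better than ours for $N\geq2$, but the value of the
constant plays no role in Theorem \ref{main}. In the same dictionary,
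$\Vert f\Vert^{2}-\min J_{m}^{s}$ corresponds to the Bellman function of
\cite{CuTr} summed over one generation.
\end{remark}

\section{Weighted Alpert wavelets}

\subsection{Proof of Theorem \protect\ref{main}}

The definition of $L_{Q;k}^{2}(\mu)$ gives part (3) at once, and says that
\begin{equation}\label{complement}
L_{Q;k}^{2}(\mu)=\Big(\bigoplus_{Q'\in\mathfrak{C}(Q)}V_{Q'}\Big)\ominus V_{Q}.
\end{equation}
Hence $\bigtriangleup_{Q}=\one_{Q}(E_{m+1}-E_{m})$ for $Q\in\D_{m}$, and so
\begin{equation}\label{partial}
\sum_{a\leq m<b}\ \sum_{Q\in\D_{m}}\bigtriangleup_{Q}=E_{b}-E_{a}.
\end{equation}
Given $Q\subsetneqq P$ with $P\in\D_{a}$ and $Q\in\D_{b}$, multiplying
\eqref{partial} by $\one_{Q}$ yields part (2).

\subsubsection{Orthogonality and completeness}

By \eqref{complement}, $V_{m+1}\ominus V_{m}$ is the orthogonal sum of the
spaces $L_{Q;k}^{2}(\mu)$ with $Q\in\D_{m}$. As for any increasing chain of
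closed subspaces, we have the orthogonal decomposition
\[
\overline{\bigcup_{m}V_{m}}
=\Big(\bigcap_{m}V_{m}\Big)\oplus\bigoplus_{m}\,(V_{m+1}\ominus V_{m}).
\]
So we need only identify the two ends of the chain.

The union is dense in $L^{2}(\mu)$. Indeed, continuous functions with compact
support are dense, and each is a uniform limit of dyadic step functions
supported in a fixed bounded set.

The intersection is $V_{\Top}$. Every cube lies in a top, so
$V_{\Top}\subset\bigcap_{m}V_{m}$. Conversely, let $f\in\bigcap_{m}V_{m}$, and
write a given top as the union of dyadic cubes
$Q_{1}\subset Q_{2}\subset\cdots$. The sets
\[
\{p\in\mathcal{P}:p=f\ \ \mu\text{-a.e. on }Q_{j}\},\qquad j=1,2,\dots,
\]
form a decreasing sequence of nonempty affine subspaces of the finite
dimensional space $\mathcal{P}$. The sequence is thus eventually constant, and
any common element agrees with $f$ almost everywhere on the top.

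This proves orthogonality, completeness, and norm convergence in
\eqref{expansion}.

\subsubsection{Almost everywhere convergence}

For $j\geq1$ let $h_{j}\equiv f-\bigtriangleup_{\Top}f-(E_{j}f-E_{-j}f)$. By
\eqref{partial} and norm convergence, $\Vert h_{j}\Vert\to0$. Since the $V_{m}$
are nested and contain $V_{\Top}$,
\[
E_{m}f-f=E_{m}h_{j}-h_{j}\quad(m\geq j),\qquad
E_{m}f-\bigtriangleup_{\Top}f=E_{m}h_{j}\quad(m\leq-j).
\]
Therefore
\[
\limsup_{m\to\infty}|E_{m}f-f|
+\limsup_{m\to-\infty}|E_{m}f-\bigtriangleup_{\Top}f|
\leq2E^{\ast}h_{j}+|h_{j}|\qquad\mu\text{-a.e.}
\]
The right side tends to zero in $L^{2}(\mu)$ by Lemma \ref{max}. The left side
does not depend on $j$, so it vanishes almost everywhere. In view of
\eqref{partial}, this is the pointwise convergence in \eqref{expansion}, and
Theorem \ref{main} is proved.\qed

\subsection{Proof of Theorem \protect\ref{dim one}}

Since $\boldsymbol{M}_{J}$ is the Gram matrix of a spanning set of $V_{J}$, it
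is positive semidefinite and has rank $\dim V_{J}$. Also
$\boldsymbol{M}_{Q}=\boldsymbol{L}+\boldsymbol{R}$. Semidefiniteness gives
$\ker(\boldsymbol{L}+\boldsymbol{R})=\ker\boldsymbol{L}\cap\ker\boldsymbol{R}$,
and taking orthogonal complements,
$\Range(\boldsymbol{L}+\boldsymbol{R})
=\Range\boldsymbol{L}+\Range\boldsymbol{R}$. Thus by \eqref{complement},
\[
\dim L_{Q;k}^{2}(\mu)
=\rank\boldsymbol{L}+\rank\boldsymbol{R}-\rank(\boldsymbol{L}+\boldsymbol{R})
=\dim(\Range\boldsymbol{L}\cap\Range\boldsymbol{R}).
\]
This equals $k$ exactly when $\boldsymbol{L}$ and $\boldsymbol{R}$ are both
positive definite. Every dyadic interval is a child of another, so part (1)
follows.

For part (2), choose $a^{k},a^{k-1},\dots,a^{1}$ in that order, as in Alpert's
construction. The function $a^{\ell}\in L_{Q;k}^{2}(\mu)$ must be orthogonal to
the $k-\ell$ functions already chosen, and to the $\ell-1$ functions
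$\one_{Q}x^{i}$ with $k\leq i\leq k+\ell-2$. These are $k-1$ homogeneous linear
conditions on a space of dimension $k$, so they have a solution of norm
one.\qed

\section{Examples}\label{examples}

Throughout this section $\D$ is the standard grid.

\subsection{The tops are needed}

This is the phenomenon noted in \cite{AlSaUr}. Take $n=k=1$ and
$\mu=\delta_{-1}+\delta_{1}$. The two atoms lie in different tops, so
$V_{\Top}=L^{2}(\mu)$ has dimension two and every $\bigtriangleup_{Q}$ is zero.
The constants alone do not complete the system.

\subsection{Square integrable monomials are not enough}

Take $n=k=2$ and $\mu=\sum_{j=1}^{\infty}\delta_{(j,\,j+1/j)}$, which is
carried by the single top $[0,\infty)^{2}$. None of $1,x_{1},x_{2}$ belongs to
$L^{2}(\mu)$, so the spans of monomials in Remark \ref{statement} are trivial.
However, $x_{2}-x_{1}$ has squared norm $\sum_{j}j^{-2}$. It is thus a nonzero
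element of $L^{2}(\mu)$ that is orthogonal to every $L_{Q;2}^{2}(\mu)$.

\subsection{Averages do not control the projections}

Take $n=1$, $k=2$, $Q=[0,1)$, $\mu=\delta_{0}+\varepsilon\delta_{1/2}$ and
$f(x)=2x$. Then $\E_{Q}f(1/2)=1$, whereas the $\mu$-average of $|f|$ over $Q$
is $\varepsilon/(1+\varepsilon)$. So Lemma \ref{max} does not follow from a
pointwise comparison of $\E_{Q}f$ with this average, as it does for Lebesgue
measure.

\end{document}
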